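\documentclass{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sB}{\mathcal B}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}
\title{A short construction of the left-curtain martingale coupling\\ for arbitrary marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hobson and Norgilas~\cite{HN19} showed that, once the initial law is parametrised by its quantiles, the left-curtain coupling of any two laws in convex order is described by a lower and an upper function. We give a short, self-contained proof. The convex hull of a difference of call prices turns out to be concave in the quantile level. One application of the maximum principle identifies its derivative in terms of a two-point law, and integrating this derivative gives the terminal marginal.

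The proof needs no approximation of measures, no decomposition into irreducible components and no theory of shadows. It does not assume that a martingale coupling exists.
\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be integrable probability measures on $\R$. Strassen~\cite{Strassen} proved that they are the marginals of a martingale $(X,Y)$ precisely when they are in convex order. Martingale optimal transport, as formulated by Beiglb\"ock et al.~\cite{BHP} and Galichon et al.~\cite{GHT}, asks which of these martingales minimise a given expected cost.

For a large class of costs the answer is the left-curtain coupling of Beiglb\"ock and Juillet~\cite{BJ16}. They showed that if $\mu$ has no atoms, then under this coupling $Y$ has at most two possible values given $X$. Henry-Labord\`ere and Touzi~\cite{HT} computed the two values under further regularity assumptions. An atom of $\mu$, by contrast, may be spread over a large set. Hobson and Norgilas~\cite[Theorem 1]{HN19} restored the two-point structure by writing $X=G(U)$, with $U$ uniform and $G$ the quantile function of $\mu$, and finding functions $R\le G\le S$, with suitable monotonicity properties, such that $Y\in\{R(U),S(U)\}$. They used this to bound the price of an American put.

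We know of three routes to their theorem. The original proof treats one atom, then finitely many atoms by induction, and then passes to a limit. The last step needs a priori bounds and a separate analysis of the non-monotone function $R$.

In a later paper, Hobson and Norgilas~\cite{HN22} read $R$ and $S$ off the convex hull of a difference of potentials, starting from the formula of Beiglb\"ock et al.~\cite{BHN} for the shadow measure. Their verification that $Y$ has law $\nu$ rests on a detailed study of the regularity of the construction \cite[Sections 5--7]{HN22}. It is carried out on one irreducible component, and Bayraktar et al.~\cite{BDN1} paste the components together.

The third route is through the shadow couplings of Beiglb\"ock and Juillet~\cite{BJ21}; see also Bayraktar et al.~\cite{BDN2}. There the law of $Y$ given $U=u$ is shown to be Kellerer's hitting kernel for a closed set which decreases with $u$. The two-point structure follows quickly from this. The work lies in establishing existence and associativity of shadows, and then a limit theorem for shadows in rescaled targets.

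This paper gives a proof which uses only elementary facts about convex functions of one variable. The functions themselves are not new. Up to conventions we define them as in \cite{HN22}, and we deduce their monotonicity from a decreasing family of closed sets, as in \cite{BJ21}. What is new, as far as we know, is the verification that $Y$ has law $\nu$. Let $H_u$ be the convex hull of
\[
k\mapsto \int (y-k)^+\,\nu(dy)-\int_0^u (G(t)-k)^+\,dt .
\]
Because $G$ is increasing, $H_u(k)$ is \emph{concave in $u$}. This supplies all the regularity that is needed. A comparison at the points where the hull touches the function then shows that its derivative in $u$ is $-\E[(Y-k)^+\mid U=u]$, and it only remains to integrate from $0$ to $1$. The comparison is an envelope argument of a classical kind, see Milgrom and Segal~\cite{MS}. It replaces the differentiation of shadows in \cite{BJ21} and the regularity analysis in \cite{HN22}. Hulls of differences of calls, written as infima over chords, are also used by Misirpashayev~\cite{Mis} to bound Bermudan options.

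Section~\ref{sec:setup} fixes notation and Section~\ref{sec:main} contains the proof. In Section~\ref{sec:compl} we check that the result is the left-curtain coupling, and explain a one-point correction which the statement in \cite{HN19} requires.

\section{Preliminaries and set-up}
\label{sec:setup}

For a finite measure $\eta$ on $\R$ with finite first moment, let
\[
C_\eta(k)=\int (x-k)^+\,\eta(dx),\qquad P_\eta(k)=\int (k-x)^+\,\eta(dx).
\]
Both functions are convex, and $C_\eta(k)-P_\eta(k)=\int(x-k)\,\eta(dx)$. The right derivative of $C_\eta$ at $k$ is $-\eta((k,\infty))$. Hence $C_\eta$ determines $\eta$, and $C_\eta$ is affine on an open interval exactly when that interval is $\eta$-null. We write $\eta\le_{cx}\chi$ if $\eta$ and $\chi$ have the same mass and first moment and $C_\eta\le C_\chi$, or equivalently $P_\eta\le P_\chi$.

Throughout, $\mu\le_{cx}\nu$ are probability measures with mean $\bar\mu$, and
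\[
D=C_\nu-C_\mu=P_\nu-P_\mu .
\]
The function $D$ is continuous and non-negative, and its two expressions show that it tends to $0$ at $+\infty$ and at $-\infty$. We let $G:(0,1)\to\R$ be any quantile function of $\mu$, that is, any increasing function which carries Lebesgue measure to $\mu$. Increasing and decreasing are meant in the weak sense.

A convex function satisfies $f(k)\le f(a)\vee f(b)$ for $a<k<b$. This gives the \emph{maximum principle}: if $f$ is convex on an open interval, bounded or not, and $\limsup f\le0$ at both ends, then $f\le0$ on the interval.

For continuous $f:\R\to[0,\infty)$, the convex hull $f^c$ is the largest convex function below $f$. It is finite, hence continuous, and it is the infimum of the chords of $f$ (Rockafellar~\cite[Corollary 17.1.5]{Rock}):
\begin{equation}
f^c(k)=\inf\{\lambda f(a)+(1-\lambda)f(b):\ a,b\in\R,\ \lambda\in[0,1],\ \lambda a+(1-\lambda)b=k\}.
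\label{eq:chords}
\end{equation}
The next fact is also standard.

\begin{lem}
\label{lem:affine}
The hull $f^c$ is affine on each component of the open set $\{f^c<f\}$.
\end{lem}

\begin{proof}
If $f^c(k)<m<f(k)$, then $f^c<m<f$ on some interval $[k-\epsilon,k+\epsilon]$. Replacing $f^c$ by its chord on this interval gives a convex function between $f^c$ and $f$, which must equal $f^c$. So $f^c$ is locally affine on $\{f^c<f\}$.
\end{proof}

\section{The left-curtain mapping for arbitrary marginals}
\label{sec:main}

Let $\Omega=(0,1)^2$, let $\Prob$ be Lebesgue measure on $\sF=\sB(\Omega)$, and let $U,V$ be the coordinates. Let $\F$ be the filtration with $\sF_0$ trivial, $\sF_1=\sigma(U)$ and $\sF_2=\sigma(U,V)$. We look for functions $R$ and $S$ on $(0,1)$ such that
\begin{equation}
R\le G\le S;\qquad S\text{ is increasing};\qquad R(w)\notin(R(u),S(u))\ \text{ whenever }0<u<w<1.
\label{eq:mon}
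\end{equation}
Given such a pair, put $X=G(U)$. Put $Y=G(U)$ on $\{G(U)=S(U)\}$, and elsewhere
\begin{equation}
Y=\begin{cases}
R(U)&\text{if }V\le \dfrac{S(U)-G(U)}{S(U)-R(U)},\\[2mm]
S(U)&\text{otherwise}.
\end{cases}
\label{eq:Y}
\end{equation}
The fraction is read as $0$ if $R(U)=-\infty$.

\begin{thm}[Hobson and Norgilas~\cite{HN19}]
\label{thm:main}
There exist Borel functions $R$ and $S$ satisfying \eqref{eq:mon} for which $M=(\bar\mu,X,Y)$ is an $\F$-martingale with $\sL(X)=\mu$ and $\sL(Y)=\nu$. Both functions are real-valued, except that $R$ may equal $-\infty$ at a single point $u_0$, at which necessarily $G(u_0)<G(u_0+)$.
\end{thm}

In the terminology of \cite{HN19}, $\sS=(\Omega,\sF,\F,\Prob)$ and $M$ form a $(\mu,\nu)$-consistent model.

\begin{rem}
If $G$ is right-continuous there is no exceptional point. In \cite{HN19}, $G$ is left-continuous and $R$ is stated to be real-valued. Nothing is lost by our formulation: Section~\ref{ssec:exception} shows that our $R$ is real-valued whenever any real-valued solution exists, and gives an example in which none does. The point $u_0$ has no effect on the law of $M$.
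\end{rem}

\subsection{The lower and upper functions}

For $u\in[0,1]$ and $k\in\R$ define
\[
A_u(k)=\int_u^1(G(t)-k)^+\,dt,\qquad
E_u(k)=D(k)+A_u(k)=C_\nu(k)-\int_0^u(G(t)-k)^+\,dt .
\]
Let $H_u=E_u^c$, and let $K_u=\{k:H_u(k)=E_u(k)\}$ be the contact set, which is closed. Since $A_u$ is convex and $D\ge0$,
\begin{equation}
A_u\le H_u\le E_u=A_u+D .
\label{eq:sandwich}
\end{equation}
In particular, $H_u-A_u$ and $E_u-H_u$ tend to $0$ at $\pm\infty$.

For $u\in(0,1)$ we take the contact points nearest to $G(u)$ on either side:
\begin{equation}
R(u)=\sup\{k\in K_u:k\le G(u)\},\qquad S(u)=\inf\{k\in K_u:k\ge G(u)\},
\label{eq:RS}
\end{equation}
where $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. If $G(u)\in K_u$ then $R(u)=G(u)=S(u)$. Otherwise $(R(u),S(u))$ is the component of $\R\setminus K_u$ which contains $G(u)$.

\begin{lem}
\label{lem:mon}
The functions $R$ and $S$ satisfy \eqref{eq:mon} and are Borel.
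\end{lem}

\begin{proof}
Let $u<w$. The function $E_u-E_w=\int_u^w(G(t)-\cdot)^+dt$ is convex, so $H_w+E_u-E_w$ is a convex function below $E_u$, and hence below $H_u$. Thus $0\le E_u-H_u\le E_w-H_w$, and $K_w\subseteq K_u$. Since also $G(u)\le G(w)$, we get $S(u)\le S(w)$. Moreover $R(w)\in K_u\cup\{-\infty\}$, and this set does not meet $(R(u),S(u))$. This proves \eqref{eq:mon}.

The functions $G$ and $S$ are monotone, hence Borel. By \eqref{eq:mon}, $R$ is decreasing on $\{G<q<S\}$ for each rational $q$. Outside these countably many Borel sets $R=G$, so $R$ is Borel.
\end{proof}

\begin{lem}
\label{lem:finite}
The function $S$ is finite. If $R(u)=-\infty$, then $D$ has a least zero $s$ and $G(u)<s\le G(u+)$. This happens for at most one $u$.
\end{lem}

\begin{proof}
Suppose that $I=(R(u),S(u))$ is unbounded, so that $G(u)\in I$. By Lemma~\ref{lem:affine}, $H_u$ is affine on $I$. Then $H_u-A_u$ is concave and non-negative on $I$ and tends to $0$ at an infinite end of $I$, so it vanishes on $I$. Thus $A_u$ is affine on $I$, which means that $G(t)\notin I$ for almost every $t>u$. As $G$ is increasing, $G(u)<S(u)\le G(u+)$.

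In particular $S(u)$ is finite, and $I=(-\infty,S(u))$. On the closure of $I$ we have $D=E_u-A_u=E_u-H_u$, which is positive on $I$ and zero at $S(u)$. So $S(u)$ is the least zero $s$ of $D$. Finally, $s$ does not depend on $u$, and $G(u)<s\le G(u+)$ holds for at most one $u$.
\end{proof}

\subsection{The terminal law}

Suppose $R(u)$ is finite. Let $\pi_u$ be the probability measure on $\{R(u),S(u)\}$ with mean $G(u)$, which is the law of $Y$ given $U=u$, and write $c_u=C_{\pi_u}$. The following inequality is the main step.

\begin{prop}
\label{prop:key}
Let $u\in(0,1)$ with $R(u)$ finite. Then for all $w\in[0,1]$ and $k\in\R$,
\begin{equation}
H_w(k)\le H_u(k)-(w-u)\,c_u(k).
\label{eq:key}
\end{equation}
\end{prop}

\begin{proof}
Put $\Delta=H_w-H_u+(w-u)c_u$. Let $k\notin(R(u),S(u))$. Then $y\mapsto(y-k)^+$ is affine on $[R(u),S(u)]$, so $c_u(k)=(G(u)-k)^+$. Since $G$ is increasing we have, for $w$ on either side of $u$,
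\[
H_w(k)\le E_w(k)=E_u(k)-\int_u^w(G(t)-k)^+\,dt\le E_u(k)-(w-u)\,c_u(k).
\]
Thus $\Delta\le E_u-H_u$ outside the bounded interval $(R(u),S(u))$. It follows that $\Delta\le0$ on $K_u$ and, by \eqref{eq:sandwich}, that $\limsup\Delta\le0$ at $\pm\infty$.

Now let $J$ be a component of $\R\setminus K_u$. On $J$ the function $H_u$ is affine by Lemma~\ref{lem:affine}, and $c_u$ is affine because $\pi_u$ is carried by $K_u$. Hence $\Delta$ is convex on $J$. It is continuous on $\R$, and each end of $J$ is infinite or lies in $K_u$. By the maximum principle, $\Delta\le0$ on $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $R$ and $S$ by \eqref{eq:RS}. In view of Lemmas~\ref{lem:mon} and~\ref{lem:finite}, only the assertions about $M$ remain.

Fix $k$ and put $h(u)=H_u(k)$. For each $a\in\R$ the map $u\mapsto E_u(a)$ is continuous and concave on $[0,1]$, because $(G-a)^+$ is integrable and increasing. By \eqref{eq:chords}, $h$ is an infimum of continuous concave functions, so it is concave and upper semicontinuous. A finite concave function on $[0,1]$ is also lower semicontinuous. Hence $h$ is continuous and concave on $[0,1]$, and is therefore the integral of its derivative.

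By Proposition~\ref{prop:key}, $h'(u)=-c_u(k)$ wherever $h$ is differentiable and $R$ is finite, and so almost everywhere. Also $H_0=C_\nu$, since $E_0=C_\nu$ is convex. Therefore
\begin{equation}
\E\big[(Y-k)^+I_{\{U\le u\}}\big]=\int_0^u c_t(k)\,dt=C_\nu(k)-H_u(k),\qquad u\in[0,1].
\label{eq:integral}
\end{equation}
Since $0\le H_1\le D$, the maximum principle gives $H_1=0$. Taking $u=1$ we find that $\E[(Y-k)^+]=C_\nu(k)$ for every $k$, and taking right derivatives in $k$ gives $\sL(Y)=\nu$.

In particular $Y$ is integrable. Since $\pi_u$ has mean $G(u)$, we have $\E[Y\mid\sF_1]=X$. Finally $\sL(X)=\mu$ and $\E[X]=\bar\mu$ by the choice of $G$.
\end{proof}

\section{Two complements}
\label{sec:compl}

\subsection{Identification with the left-curtain coupling}

For a measure $\eta\le\mu$, the shadow of $\eta$ in $\nu$ is the least element, in convex order, of $\{\theta:\eta\le_{cx}\theta\le\nu\}$. Beiglb\"ock and Juillet~\cite{BJ16} define the left-curtain coupling by requiring that, for every $x$, it sends $\mu|_{(-\infty,x]}$ to its shadow in $\nu$. This property can be read from \eqref{eq:integral}.

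Let $\mu_u=\Prob(X\in\cdot\,,U\le u)$ and $\nu_u=\Prob(Y\in\cdot\,,U\le u)$. Then $\nu_u\le\nu$, and $\mu_u\le_{cx}\nu_u$ by Jensen's inequality. Suppose that $\mu_u\le_{cx}\theta\le\nu$. The function $C_\nu-C_\theta=C_{\nu-\theta}$ is convex and lies below $C_\nu-C_{\mu_u}=E_u$. Hence it lies below $H_u=C_\nu-C_{\nu_u}$, and so $\nu_u\le_{cx}\theta$. Thus $\nu_u$ is the shadow of $\mu_u$, and \eqref{eq:integral} recovers the formula of \cite{BHN} for this shadow. Taking $u=\mu((-\infty,x])$ shows that $\sL(X,Y)$ is the left-curtain coupling.

\subsection{The exceptional point}
\label{ssec:exception}

The value $-\infty$ appears in our construction only when it cannot be avoided.

\begin{prop}
\label{prop:sharp}
Suppose that the function $R$ in \eqref{eq:RS} has $R(u_0)=-\infty$. Then, for the same $G$, no real-valued pair satisfying \eqref{eq:mon} gives through \eqref{eq:Y} an $\F$-martingale with terminal law $\nu$.
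\end{prop}

\begin{proof}
Suppose $(\tilde R,\tilde S)$ is such a pair, with terminal value $\tilde Y$. Let $s$ be the least zero of $D$, as in Lemma~\ref{lem:finite}, and put $r=\tilde R(u_0)\le G(u_0)<s$. We claim that, almost surely,
\begin{equation}
\E[(r-\tilde Y)^+\mid U]=(r-X)^+ .
\label{eq:nocross}
\end{equation}
On $\{U<u_0\}$ this holds because, by \eqref{eq:mon}, $y\mapsto(r-y)^+$ is affine on $[\tilde R(U),\tilde S(U)]$. Next, Jensen's inequality $\E[(s-\tilde Y)^+\mid U]\ge(s-X)^+$ is an almost sure equality, since $D(s)=0$. On $\{U>u_0\}$ we have $X\ge s$, hence $\tilde Y\ge s$ almost surely, and both sides of \eqref{eq:nocross} vanish. Taking expectations in \eqref{eq:nocross} gives $D(r)=0$, which contradicts $r<s$.
\end{proof}

This case does occur. Let $\mu=\frac12(\delta_{-1}+\delta_0)$ and $\nu(dy)=\frac12e^yI_{\{y<0\}}\,dy+\frac12\delta_0(dy)$. Then $D(k)=\frac12(e^k-(k+1)^+)>0$ for $k<0$, and $D(k)=0$ for $k\ge0$. On $(-\infty,0)$ the function $A_{1/2}$ is affine, so $H_{1/2}=A_{1/2}$ there by \eqref{eq:sandwich} and the maximum principle. Hence $K_{1/2}=[0,\infty)$. For the left-continuous quantile function, $G(\frac12)=-1$ and $R(\frac12)=-\infty$. By Proposition~\ref{prop:sharp}, the statement of \cite[Theorem 1]{HN19} should therefore be read either with a right-continuous $G$ or with one infinite value of $R$ allowed. Theorem~\ref{thm:main} proves both versions.

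\end{document}
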